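# Steady cascades in the GOY model: Universality of the exponents and its sharp threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations suggest that the dependence of shell-model exponents on the hyperviscosity index $\alpha$ is a finite-size effect. We prove this for the steady states of the GOY model and find where it fails. For the standard parameters and any $\alpha>1/3$, a steady state has at most two scaling ranges, with velocity exponents $2/3$ and $1/3$. The crossovers have bounded width, uniformly in the viscosity. For $\alpha>2/3$ the flux exponents are $q/3$ on both ranges. For $\alpha<2/3$ there are steady states, at arbitrarily small viscosity, with flux exponents $(q/3)(7/3-2\alpha)$. We also prove that Kolmogorov states with a dissipation anomaly exist for every $\alpha>1/3$. The anomalous exponents of the chaotic state are not covered.

---

This Letter proves, for steady states, the proposal of L'vov, Procaccia and Vandembroucq [1] that shell-model exponents do not depend on the dissipative mechanism, and determines the limit of its validity. Earlier studies [2–5] had suggested such a dependence. Reference [1] attributed it to a crossover of fixed width, on the evidence of simulations and a fitting formula. Steady states were part of the dispute: Schörghofer, Kadanoff and Lohse [4] found that viscosity controls their amplitudes throughout the inertial range.

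The two inviscid steady power laws are known [3,6]. One viscous branch was studied numerically and by asymptotic matching in [4,7]. Kolmogorov scaling of a viscous steady state has been proved for the simpler dyadic model [8], and independence of the regularization has been examined by renormalization [9]. Rigorous work on the GOY and Sabra models includes regularity, attractors [10] and inviscid blowup [11]. We know of no earlier proof that viscous GOY steady states have an inertial range, nor of a classification of them.

With $k_n=k_0\lambda^n$, $\lambda>1$, $0<\epsilon<1$ and $\mu=1-\epsilon$, the model is

$$
\Big(\frac{d}{dt}+\nu_n\Big)u_n=f_n+i\big[k_{n+1}u_{n+1}u_{n+2}-\epsilon k_nu_{n-1}u_{n+1}-\mu k_{n-1}u_{n-1}u_{n-2}\big]^* . \tag{1}
$$

Here $n\ge1$ without truncation, $u_0=u_{-1}=0$ and $\nu_n=\nu k_n^{2\alpha}$ with $\alpha>1/3$. The force is constant and acts on the first two shells. The standard parameters, used in [1], are $\lambda=2$ and $\epsilon=1/2$. As in [1,3], the exponents $\zeta_q$ describe the decay $F_q\sim k_n^{-\zeta_q}$ of

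$$
F_q(k_n)=\Big|\mathrm{Im}\Big(u_nu_{n+1}u_{n+2}+\frac\mu\lambda u_{n-1}u_nu_{n+1}\Big)\Big|^{q/3}. \tag{2}
$$

We use the notation

$$
\begin{gathered}
J_n=ik_nu_{n-1}u_nu_{n+1},\qquad \Pi_n=J_{n+1}+\mu J_n,\qquad d_n=\nu_n|u_n|^2,\\
\gamma_n=\nu^3k_n^{6\alpha-2},\qquad \Lambda=\lambda^{6\alpha-2}>1,\qquad h=\tfrac13\big(1+\log_\lambda(1/\mu)\big).
\end{gathered} \tag{3}
$$

For the standard parameters $h=2/3$. A *steady state* is a time-independent solution with $\sum d_n<\infty$. It is *laminar* if $u_1u_2=0$ and $u_n=0$ for $n\ge3$, which requires $f_1f_2=0$. We shall see that $\Pi_n$ is the energy flux and that $F_q(k_n)=(\Pi_n/k_{n+1})^{q/3}$.

Unless stated otherwise, positive constants $c,C$ depend only on $\lambda,\epsilon,\alpha,k_0$, and not on $\nu$, the force or the state. We write $A\asymp B$ for $cB\le A\le CB$. Table 1 summarizes the three theorems that follow.

*Table 1. Exponents of steady states. The last two rows assume $\epsilon\ge1/2$.*

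| Range | Index | Exponent of $\lvert u_n\rvert$ | $\zeta_q$ |
|---|---|---|---|
| Energy | $\alpha>1/3$ | $1/3$ | $q/3$, in every state |
| Helicity | $\alpha>h$ | $h$ | $q/3$, in every state |
| Helicity | $1/3<\alpha<h$ | $h$ | $(q/3)(1+2h-2\alpha)$ occurs |

**Theorem 1.** *In a steady state that is not laminar, $J_n$ is real for $n\ge2$ and nonzero for $n\ge3$. Let $m$ be the last $n\ge3$ with $J_n<0$ ($m=2$ if there is none). Let $N$ be the last $n\ge2$ with $\Pi_n\ge\gamma_n$ ($N=1$ if there is none). Both are finite, and $m\le N+1$.*

*(a) Suppose $N\ge m+4$, and put $\bar\Pi=\Pi_{m+2}$. Then $k_N^{6\alpha-2}\asymp\bar\Pi/\nu^3$, and for $m+3\le n\le N$,*

$$
|u_n|\asymp(\bar\Pi/k_n)^{1/3},\qquad \Pi_n\asymp\bar\Pi,\qquad 1-\Pi_n/\bar\Pi\asymp(k_n/k_N)^{2\alpha-2/3}. \tag{4}
$$

*(b) Under the same hypothesis, with $\varphi=(1+\sqrt5)/2$ and $x=\log_\lambda\varphi$,*

$$
c\,e^{-C(k_n/k_N)^x}\le\Pi_n/\bar\Pi\le C\,e^{-c(k_n/k_N)^x}\qquad(n>N). \tag{5}
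$$

*(c) Suppose $\epsilon\ge1/2$ and $m\ge10$. Then $|u_n|\asymp U_nk_n^{-h}$ for $1\le n\le m-5$, where $U_n>0$ has period three. With $D=d_{m-7}+d_{m-6}+d_{m-5}$,*

$$
\Pi_n\asymp\Pi_{m-5}+D\sum_{j=n+1}^{m-5}(k_j/k_m)^{2\alpha-2h}\qquad(2\le n\le m-8). \tag{6}
$$

*In particular, $\Pi_n\asymp\Pi_{m-8}$ on this range if $\alpha>h$.*

The correction exponent in (4) was estimated dimensionally in [1]. The exponent $x$ comes from the dominant-balance argument of [1,4], and Gevrey upper bounds are proved in [10]. Part (b) is included to complete the profile with constants uniform in $\nu$.

**Theorem 2.** *Let $f_1\ne0$, let $f_2$ be arbitrary, and let $\nu\le c|f_1|^{1/2}$. There is a steady state with $m=2$, $N\ge6$ and $\bar\Pi\asymp|f_1|^{3/2}$. If $f_2=0$, every steady state that is not laminar has these properties.*

**Theorem 3.** *Let $\epsilon\ge1/2$ and $f_1f_2\neq0$. There are viscosities $\nu\to0$ and steady states with $k_m\asymp\nu^{-1/(2\alpha+h-1)}$ and $|u_n|\asymp k_n^{-h}$ for $n\le m$. If $\alpha<h$, they satisfy*

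$$
F_q(k_n)\asymp\big(\nu k_n^{-(1+2h-2\alpha)}\big)^{q/3}\qquad(2\le n\le m). \tag{7}
$$

*Here the constants may also depend on the force and on $q$.*

The proofs combine two identities. Multiplying the conjugate of the steady equation by $u_n$ gives the balance used in [3],

$$
d_n=f_n^*u_n+\epsilon J_n+\mu J_{n-1}-J_{n+1}. \tag{8}
$$

The definitions give

$$
d_{n-1}d_nd_{n+1}=\gamma_n|J_n|^2\qquad(n\ge2). \tag{9}
$$

By (9), $J_n\to0$. Summing (8) then yields

$$
\Pi_n=\sum_{j>n}d_j\qquad(n\ge2), \tag{10}
$$

and hence the stated formula for $F_q$.

For $n\ge4$, Eqs. (9) and (10) bound both $|J_n|^2$ and $|J_{n+1}|^2$ by $\Pi_{n-2}\Pi_{n-1}\Pi_n/\gamma_n$. Since $\Pi_n\le|J_n|+|J_{n+1}|$, we obtain

$$
\Pi_n\le4\,\Pi_{n-1}\Pi_{n-2}/\gamma_n . \tag{11}
$$

Thus $\Pi_n$ and $J_n$ decay faster than any exponential. But $\mathrm{Im}\,J_{n+1}=-\mu\,\mathrm{Im}\,J_n$ by (10), so $J_n$ is real for $n\ge2$. (The reality of steady states is also noted in [4].)

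Suppose some $u_n$ with $n\ge2$ vanishes, and take the least such $n$. Then $\Pi_n=0$, so all later shells vanish. If $n\ge3$, the $n$th equation gives $u_{n-1}u_{n-2}=0$, which forces $n=3$. In either case the state is laminar.

From now on we exclude laminar states, so $u_n\ne0$ and $\Pi_n>0$ for $n\ge2$. Whenever $J_n\neq0$, dividing consecutive instances of (9) gives

$$
d_{n+2}=\Lambda t_n^2\,d_{n-1},\qquad t_n=\frac{J_{n+1}}{J_n}=\frac{\lambda u_{n+2}}{u_{n-1}}. \tag{12}
$$

**Lemma 1.** *(i) If $n\ge2$ and $J_n\le0$, then $d_n\ge\gamma_{n+1}$.*

*(ii) If $j\ge3$ and $J_j<0$, then $J_{j-1}>0$ and $d_{j-1}\le|J_j|/(4\mu)$. If also $j\ge4$ or $f_2=0$, then*

$$
-\mu^2J_{j-2}\ge\tfrac34|J_j|+\epsilon\,\Pi_{j-1}. \tag{13}
$$

*Proof.* In case (i), $J_{n+1}\ge\Pi_n\ge\max(d_{n+1},d_{n+2})$. Now apply (9) at $n+1$.

In case (ii), $\mu J_{j-1}=\Pi_{j-1}+|J_j|$ and $J_{j+1}=\Pi_j+\mu|J_j|$. By (12),
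$$
d_{j-1}\le\frac{\Pi_jJ_j^2}{(\Pi_j+\mu|J_j|)^2}\le\frac{|J_j|}{4\mu}.
$$
If shell $j-1$ is unforced, (8) gives $-\mu^2J_{j-2}=|J_j|+\epsilon\Pi_{j-1}-\mu d_{j-1}$, and (13) follows. ∎

The index $N$ is finite because $\Pi_n$ decreases while $\gamma_n\to\infty$. By (i), $J_n<0$ with $n\ge3$ implies $\Pi_{n-1}\ge\gamma_{n-1}$, so $m\le N+1$. By (ii), the signs of $J_n$ alternate below $m$.

Above $m$ all the $J_n$ are positive. There a small ratio $t_n$ can occur only at viscous scales.

**Lemma 2.** *Suppose that $n\ge m+2$, or that $n=2$, $f_2^*u_2\ge0$ and $J_j>0$ for all $j\ge2$. There is a constant $t_*>0$ such that $t_n\le t_*$ implies*
$$
d_{n-1}\le C\gamma_n,\qquad \Pi_n+d_n\le C\gamma_nt_n .
$$

*Proof.* For $j\ge n$, Eq. (8) gives $d_j\ge(\epsilon-t_j)J_j$. For $j>n$ we may add $\mu J_{j-1}$ on the right. If $t_j\le\epsilon/2$, then
$$
\tfrac\epsilon2J_jt_{j+1}^2\le d_{j+3}\le\Pi_{j+1}=t_j(t_{j+1}+\mu)J_j,
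$$
so $t_{j+1}\le C\sqrt{t_j}$.

Choose $t_*$ so that $t_n\le t_*$ forces $t_n,t_{n+1},t_{n+2}\le\epsilon/2$. Then $d_n\ge\epsilon J_n/2$, $d_{n+1}\ge\mu J_n$ and $d_{n+2}\ge\mu J_{n+1}$. Equation (9) at $n$ gives $d_{n-1}\le C\gamma_n$, and at $n+1$ it gives $d_n\le\gamma_{n+1}t_n/\mu^2$. Finally, $\Pi_n=(t_n+\mu)J_n\le2d_n/\epsilon$. ∎

Since $\Pi_{n+1}/\Pi_n\ge\mu t_n/(t_n+\mu)$, the lemma yields

$$
\min\big(t_n,\ \Pi_{n+1}/\Pi_n\big)\ge c\min\big(1,\ \Pi_{n-1}/\gamma_n\big)\qquad(n\ge m+2). \tag{14}
$$

*Proof of Theorem 1(a).* The right side of (14) is at least $c$ for $n\le N+1$. In particular $\Pi_N\le C\Pi_{N+1}<C\gamma_{N+1}$, so $\Pi_N\asymp\gamma_N$. With $G(t)=\epsilon+\mu/t$, Eq. (8) reads $t_n=G(t_{n-1})-d_n/J_n$. Therefore

$$
t_n\asymp1,\qquad J_n\asymp\Pi_n\asymp\Pi_{n-1},\qquad d_n\le C\Pi_n\qquad(m+3\le n\le N+1). \tag{15}
$$

The main step is to exclude dissipation far from the cutoff. We claim that for each $\eta>0$ there is an $L$, independent of the state, such that $d_n\le\eta\Pi_n$ for $m+3\le n\le N-L$.

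Otherwise there are states and offending indices $n$ with $N-n\to\infty$. Shift these indices to zero, divide $J,d,\Pi,\gamma$ by $\Pi_0$, and extract a limit using (15). The rescaled $\gamma_n$ tend to zero. In the limit $t_n\asymp1$, the $d_n\ge0$ are bounded, and $d_0\ge\eta$. For $n\ge1$,
$$
t_n=G(t_{n-1})-d_n/J_n,\qquad d_{n+2}=\Lambda t_n^2d_{n-1},\qquad d_{n-1}d_nd_{n+1}=0 .
$$
So $d_n$ vanishes identically on one residue class modulo three.

For $n$ in that class, the arithmetic–geometric mean inequality gives $t_n=G(t_{n-1})\ge t_{n-1}^{-\mu}$. Consequently
$$
d_{n+2}\,d_{n+1}^{\,\mu}\ge\Lambda^{1+\mu}\,d_{n-1}\,d_{n-2}^{\,\mu}.
$$
As $d_n$ is bounded, it must vanish on a second class. Only the $d_{3j}$ remain.

Put $\tau_j=t_{3j+1}$. Since $G$ is decreasing, $\tau_{j+1}\ge G(G(G(\tau_j)))$. Also $G(t)$ lies between $1$ and $1/t$. Hence $\tau_j\le1$ implies $\tau_{j+1}\ge1$, while $\tau_j\ge1$ implies $\tau_{j+1}\ge1/\tau_j$. Pairing each factor below one with its predecessor, we find $\tau_0\cdots\tau_{j-1}\ge\min(1,\tau_0)$. Then $d_{3j}\ge c\Lambda^jd_0$ is unbounded. This contradiction proves the claim.

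Next let $H_n=J_{n+1}-J_n=(t_n-1)J_n$. By (8), $H_n=-\mu H_{n-1}-d_n$. Thus for $m+4\le n\le N-L$,
$$
|H_n|/\Pi_n\le\mu(1+\eta)\,|H_{n-1}|/\Pi_{n-1}+\eta .
$$
Fix $\eta$ small. Then $\Lambda t_n^2\ge\sqrt\Lambda$ for all but boundedly many $n$ in the range (15). Iterating (12) downward from $N$ gives $d_n\le C\Lambda^{-(N-n)/6}\Pi_N$ for $m+2\le n\le N+1$.

It follows that $\bar\Pi\asymp\Pi_N$. Summing the recursion for $H_n$ over the range (15) gives $\sum|H_n|\le C\bar\Pi$, and hence $\sum|\log t_n|\le C$.

Each of $d_{N-1},d_N,d_{N+1}$ is at most $C\bar\Pi$, and their product is $\gamma_NJ_N^2\asymp\bar\Pi^3$. All three are therefore comparable to $\bar\Pi$. A second iteration of (12) gives

$$
d_n\asymp\bar\Pi\,(k_n/k_N)^{2\alpha-2/3},\qquad |u_n|\asymp(\bar\Pi/k_n)^{1/3}\qquad(m+2\le n\le N+1). \tag{16}
$$

For the second relation we used $\gamma_N\asymp\bar\Pi$. Summing the first completes (4). ∎

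*Proof of Theorem 1(b).* For $n\ge N+1$, Eqs. (11) and (14) give $\Pi_{n+1}\asymp\Pi_n\Pi_{n-1}/\gamma_n$. So $X_n=\log(\gamma_n/\Pi_n)$ obeys
$$
|X_{n+1}-X_n-X_{n-1}|\le C .
$$
Moreover $X_N$ and $X_{N+1}$ are bounded, and $X_n\ge(n-N-1)\log\Lambda$. Comparison with Fibonacci sequences gives $X_n\le C\varphi^{n-N}$ for $n>N$, and $X_n\ge c\varphi^{n-N}$ for $n\ge N+C$. Since $\gamma_n\asymp\bar\Pi\Lambda^{n-N}$, this is (5). ∎

These two proofs use the damping only through bounds on $\gamma_{n+1}/\gamma_n$ and on $\nu_{n+1}/\nu_n$. They therefore apply whenever $\lambda^{2/3}<a\le\nu_{n+1}/\nu_n\le b$, for example to a sum of viscosity and hyperviscosity. One sets $\gamma_n=\nu_{n-1}\nu_n\nu_{n+1}/k_n^2$, and the correction in (4) becomes $\nu_nk_n^{-2/3}\bar\Pi^{-1/3}$.

*Proof of Theorem 1(c).* For $2\le n\le m$ put $\sigma_n=\mu|J_n/J_{n+1}|$ and $e_n=d_n/|J_n|$. All indices below lie in this range, and $j$ always denotes one with $J_j<0$. Equations (8) and (12) become

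$$
\sigma_{n-1}=\epsilon+\frac\mu{\sigma_n}\pm e_n,\qquad e_{n-1}=\frac\mu\Lambda\,\frac{\sigma_n}{\sigma_{n-1}\sigma_{n+1}}\,e_{n+2}, \tag{17}
$$

with the plus sign when $J_n<0$. Positivity of the flux gives $\sigma_j<1<\sigma_{j-1}$. Since $\sigma_{j-1}-1=\Pi_{j-1}/|J_j|$ and $\epsilon\ge1/2$, Lemma 1 gives

$$
\sigma_{j-2}\sigma_{j-1}\ge\tfrac14+\tfrac12\sigma_{j-1},\qquad e_{j-1}\le\frac1{4\sigma_{j-1}}. \tag{18}
$$

In particular $\sigma_j\ge1/2$ for $j\le m-2$. For such $j$, Eqs. (17) and (18) yield $e_{j-2}\le\sigma_{j-1}/(2\sigma_{j+1})$, and hence

$$
\sigma_{j-3}\le\frac32+\frac{\sigma_{j-1}}{2\sigma_{j+1}}. \tag{19}
$$

This implies $\sigma_{j-3}/\sigma_{j-1}\le2$. Applying (19) again, we get $1/2\le\sigma_n\le5/2$ for $n\le m-7$. Since $e_j\le\sigma_{j-1}$, we also have $e_n\le5/2$ for $n\le m-6$.

We now show that $e_n$ decays geometrically in $m-n$. Indices three apart have opposite parity, so (17) gives
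$$
e_{n-1}e_n=\frac{\mu^2}{\Lambda^2}\,\frac{e_{n+2}e_{n+3}}{\sigma_{n-1}\sigma_{n+2}}\le\tfrac12e_{n+2}e_{n+3}\qquad(n\le m-4).
$$
Thus products of neighbors decay geometrically.

For $j\le m-4$, Eq. (17) gives $e_{j+1}\le e_{j+4}/(2\sigma_{j+1})$ and $\sigma_{j-1}\le\frac32+e_j$. By (18),
$$
\frac{\sigma_{j-1}}{\sigma_{j-2}}\le\frac{4\sigma_{j-1}^2}{1+2\sigma_{j-1}}\le\frac94+2e_j,\qquad \sigma_j\sigma_{j+1}\ge\frac34 .
$$
Inserting these bounds in (17), we obtain
$$
e_{j-2}\le\frac{e_{j+1}}{2\sigma_j}\Big(\frac94+2e_j\Big)\le\tfrac34e_{j+4}+2e_je_{j+1}.
$$
Therefore $e_n\le C\theta^{m-n}$ for $n\le m-6$, with a fixed $\theta<1$.

Finally, $\sigma_{n-1}-1=-(\mu/\sigma_n)(\sigma_n-1)\pm e_n$. Over two steps the multiplier is $\mu^2/(\sigma_{j-1}\sigma_{j-2})\le1/3$. After increasing $\theta<1$ if necessary,

$$
|\log\sigma_n|+e_n\le C\theta^{m-n}\qquad(n\le m-7). \tag{20}
$$

By (12), $|u_{n-1}|=\lambda^{3h}\sigma_n|u_{n+2}|$. So $k_n^h|u_n|$ varies by at most a bounded factor along each residue class in $n\le m-5$. This is the velocity law, and substituting it in (10) gives (6). ∎

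We turn to existence. Equation (1) is invariant under $(u_n,f_n)\to e^{i\phi_n}(u_n,f_n)$ when $\phi_{n-1}+\phi_n+\phi_{n+1}=0$, and $J_n$ is unchanged. We may thus assume $f_n=ig_n$ with $g_n\ge0$, and seek $u_n=iv_n$ with $v_n$ real:

$$
\nu_nv_n=g_n-k_{n+1}v_{n+1}v_{n+2}+\epsilon k_nv_{n-1}v_{n+1}+\mu k_{n-1}v_{n-1}v_{n-2}. \tag{21}
$$

Now $J_n=k_nv_{n-1}v_nv_{n+1}$. Call a solution *positive* if $v_n>0$ for all $n\ge2$. Such a solution has $m=2$.

We use the Leray–Schauder continuation theorem [12] in the following form. Let $X$ be a Banach space and $T:[0,1]\times X\to X$ a completely continuous map. Suppose all solutions of $v=sT(p,v)$, $0\le s\le1$, lie in one ball. Then the solutions of $v=T(p,v)$ contain a compact connected set meeting both $p=0$ and $p=1$.

**Lemma 3.** *Let $g(p)$, $0\le p\le1$, be a continuous path in the quadrant $g_1,g_2>0$, with $|g(0)|^2<\nu_1\gamma_2$. There is a compact connected set of pairs $(p,v)$ meeting both ends, in which every $v$ is a positive steady state with force $g(p)$.*

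*Proof.* Use the norm $\|v\|=\sup k_n^\alpha|v_n|$, and let $T_n$ be the right side of (21) divided by $\nu_n$. For $n\ge3$,
$$
k_n^\alpha|T_n|\le C\nu^{-1}k_n^{1-3\alpha}\|v\|^2 .
$$
So $T$ is completely continuous, and its fixed points have finite dissipation.

Summing (8) gives $\sum d_n=g_1v_1+g_2v_2$, whence $\sum d_n\le|g|^2/\nu_1$. Fixed points of $sT$ are steady states with viscosity $\nu/s$, so they are uniformly bounded. The continuation theorem provides a connected set. No state in it is laminar, so each $v_n$ with $n\ge2$ has a constant sign on it.

At $p=0$ we have $\sum d_n<\gamma_2$. Lemma 1(i) then gives $J_n>0$ for all $n\ge2$. From $g_1v_1=J_2+d_1$ we get $v_1>0$.

Next, $g_2v_2=J_3-\epsilon J_2+d_2$ is positive. This is clear if $J_3\ge\epsilon J_2$. Otherwise $d_3\le\Pi_2<J_2$, and (9) with $d_1<\gamma_2$ gives $d_2>J_2$. So $v_2>0$, and the signs of the $J_n$ make all later $v_n$ positive. ∎

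The same estimates show that, at fixed $\nu$, the real steady states with bounded force form a compact set.

*Proof of Theorem 2.* Consider any positive state with $g_1>0$ and $g_2\ge0$, and put $w=\Pi_4^{1/3}+\nu$. We first show that $v_1,v_4,v_5,v_6\le Cw$.

If $N\ge6$, Eq. (16) bounds $v_4,v_5,v_6$. If $N\le5$, the definition of $N$ and (14) give $\Pi_4\le C\nu^3$, so $v_5,v_6,v_7\le C\nu$. In that case either $t_5\le t_*$ and Lemma 2 gives $v_4\le C\nu$, or else $v_4=\lambda v_7/t_5\le C\nu$. If $v_1>0$, the same alternative for $t_2$ gives $v_1\le Cw$.

The fourth equation in (21) now yields $v_2v_3\le Cw^2$. The first one reads

$$
g_1=\nu_1v_1+k_2v_2v_3, \tag{22}
$$

so $g_1\le Cw^2$. If $\nu/\sqrt{g_1}$ is small enough, it follows that $\Pi_4\ge cg_1^{3/2}$ and $N\ge6$.

For the reverse bound, note that $J_3\ge c\Pi_2$. This is immediate when $J_2\le0$. When $J_2>0$ it follows from Lemma 2, because $\Pi_2\ge\gamma_2$. Hence $k_2v_2v_3=J_3/(\lambda v_4)\ge c\Pi_4^{2/3}$.

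If $v_1<0$, then $\Pi_2>0$ gives $|v_1|=\lambda v_4|J_2|/J_3\le C\Pi_4^{1/3}$. In all cases (22) gives $g_1\ge c\Pi_4^{2/3}-C\nu\Pi_4^{1/3}$. Therefore $\Pi_4\asymp g_1^{3/2}$.

For $g_2>0$, Lemma 3 along a ray supplies a positive state. For $g_2=0$, take a limit as $g_2\downarrow0$. The lower bound on $\Pi_4$ prevents the limit from being laminar, so it is positive.

Finally, let $f_2=0$ and take any state that is not laminar. Then $J_2=\Pi_2+d_2>0$ and $J_1=0$. By Lemma 1(ii), no $J_n$ can be negative. Since $f_1^*u_1=J_2+d_1>0$, a phase rotation turns the state into a positive one. ∎

*Proof of Theorem 3.* We continue positive states to larger scales and read off the force there.

Take $\nu=1$, and positive states with force $(g,\delta)$, where $g_-\le g\le g_+$ and $\delta$ is small. For $g_-$ small, Lemma 3 gives a connected family $K$ joining the two ends.

Any limit of such states as $\delta\to0$ is of one of two kinds. Either it is laminar, with $v_1=g/\nu_1$, or it is positive, with $0<t_2<\epsilon$ and $v_1>\lambda v_4/\epsilon$. By compactness, $v_1$ stays in a compact subset of $(0,\infty)$ as $\delta\to0$. For small $\delta$ we have $v_1\le Cg_-$ at one end. By Theorem 2 and (16), $v_1\ge c\sqrt{g_+}$ at the other end when $g_+$ is large.

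Redefine $v_0$ and $v_{-1}$ by
$$
\delta=\mu k_1v_0v_1,\qquad g=\epsilon k_1v_0v_2+\mu k_0v_{-1}v_0 .
$$
The unforced equations then hold at $n=1,2$. Use those at $n=0,-1,\dots$ to define $v_{-2},v_{-3},\dots$. As $\delta\to0$, uniformly in the state,
$$
v_0\to0,\qquad v_{-1}\sim\frac g{\mu k_0v_0},\qquad J_0\to\frac{gv_1}\mu,\qquad J_{-1}\to-\frac{\epsilon gv_1}{\mu^2},\qquad J_{-2}\sim\frac{d_{-1}}\mu\to\infty .
$$
Thus the last negative index is $m=-1$.

Any restriction of the sequence to $n\ge P$ is a steady state forced on its first two shells. By Lemma 1(ii) the signs of $J_n$ keep alternating, so the recursion never divides by zero. The estimates (17)–(20) apply as well.

From $v_{-3}=\lambda v_0J_{-2}/J_{-1}$ we get
$$
|v_{-1}/v_{-3}|\sim\epsilon k_0v_1/(\lambda\nu_{-1}).
$$
Also $\sigma_{-2}\to\infty$, while $\sigma_{-4}\le\frac32+e_{-3}\le\frac32+d_{-3}/d_{-1}$ stays bounded. By (19), $1\le\sigma_{-6}\le2$ for small $\delta$. Moreover $\sigma_{-3},\sigma_{-5}\in[\frac12,1]$.

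Now iterate $|v_{n-1}|=\lambda^{3h}\sigma_n|v_{n+2}|$ and use (20). For $P=-3l-1$ with $l\ge1$,

$$
|v_P/v_{P+1}|\asymp v_1 , \tag{23}
$$

with constants independent of $l$, of $g_\pm$ and of sufficiently small $\delta$.

The forces $\hat g_1,\hat g_2$ of the restriction to $n\ge P$ satisfy
$$
\hat g_1v_P=J_{P+1}+d_P,\qquad \hat g_2v_{P+1}=J_{P+2}-\epsilon J_{P+1}+d_{P+1}.
$$
By (20), the right sides are $J_{P+1}(1+o(1))$ and $-J_{P+1}(1+o(1))$ as $l\to\infty$, uniformly on $K$. Hence $|\hat g_2/\hat g_1|$ is continuous on $K$ and comparable to $v_1$.

Choose $g_-$ small and $g_+$ large, and then fix $\delta$. For every large $l$, connectedness gives a state with $|\hat g_2/\hat g_1|=|f_2/f_1|$.

It remains to rescale. Put $\kappa=\lambda^{1-P}$ and $\tilde v_n=Av_{n+P-1}$. This is a steady state with force $\kappa A^2\hat g$ and viscosity $\nu=A\kappa^{1-2\alpha}$. Choose $A$ so that $\kappa A^2|\hat g_1|=|f_1|$, and rotate the phases to obtain the force $f$.

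With constants now depending on the compact set $K$, Theorem 1(c) gives $|v_n|\asymp k_n^{-h}$ for $n\le-1$. So $|\hat g_1|\asymp\kappa^{2h-1}$ and $A\asymp\kappa^{-h}$. For the rescaled state this means
$$
|\tilde v_n|\asymp k_n^{-h}\quad(n\le m),\qquad k_m\asymp\kappa,\qquad \nu\asymp\kappa^{1-2\alpha-h}\to0 .
$$
Compactness of $K$ also gives $\Pi_m\asymp d_m$. For $\alpha<h$, Eq. (10) then yields $\Pi_n\asymp\nu k_n^{2\alpha-2h}$, which is (7). ∎

In these states the ratio of the viscous rate to the nonlinear rate is of order $(k_n/k_m)^{2\alpha+h-1}$. It tends to zero on every fixed shell, yet the exponent in (7) retains $\alpha$ over an arbitrarily long range. The reason is that the cascade carries helicity, and the small energy flux measured by $F_q$ is fixed by the viscous loss on neighboring shells. If $\mu<\lambda^{-8}$, then $h>3$, and even $\alpha=1,2,3$ give three different exponents.

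In the energy range, by contrast, (4) shows how fitted exponents converge. Fit a straight line to $\log F_q$ against $\log k_n$ over the $\Delta=N-m-2$ shells from $m+3$ to $N$. Put $\ell_n=\log(\bar\Pi/\Pi_n)\asymp\Lambda^{(n-N)/3}$ and $S=\sum\ell_n\asymp1$. With $\bar n$ the midpoint of the window,
$$
\sum(n-\bar n)\ell_n=\tfrac12\Delta S+O(1),\qquad \sum(n-\bar n)^2=\tfrac1{12}\Delta(\Delta^2-1).
$$
The least-squares exponent is therefore

$$
\zeta_q^{\rm fit}=\frac q3+\frac{2qS}{\Delta^2\log\lambda}+O(q\Delta^{-3}). \tag{24}
$$

This is the inverse-square rate observed in [1] with a different fit. Here the approach is from above, because a steady flux is monotone.

To conclude, for the standard model with $\alpha>2/3$, which includes all the indices simulated in [1], the exponents of every steady state are independent of the dissipation. Viscosity can still change amplitudes, as found in [4]. The threshold $2/3$ cannot be lowered, and at the threshold (6) gives at most a logarithmic correction to the flux.

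These results say nothing about stability. Numerically, the Kolmogorov branch at $\lambda=2$ is stable for $\epsilon$ below about $0.37$, where Theorems 1(a,b) and 2 apply, and unstable at $\epsilon=1/2$ [4,6,7]. Equation (9) does not survive time averaging, so the universality of the anomalous exponents in the chaotic state remains unproved.

---

[1] V. S. L'vov, I. Procaccia and D. Vandembroucq, Phys. Rev. Lett. **81**, 802 (1998); chao-dyn/9803014.

[2] E. Lévêque and Z.-S. She, Phys. Rev. Lett. **75**, 2690 (1995).

[3] L. Kadanoff, D. Lohse, J. Wang and R. Benzi, Phys. Fluids **7**, 617 (1995); chao-dyn/9409001.

[4] N. Schörghofer, L. Kadanoff and D. Lohse, Physica D **88**, 40 (1995); chao-dyn/9502014.

[5] P. D. Ditlevsen, Phys. Fluids **9**, 1482 (1997); chao-dyn/9811009.

[6] L. Biferale, A. Lambert, R. Lima and G. Paladin, Physica D **80**, 105 (1995); cond-mat/9402091.

[7] L. Kadanoff, D. Lohse and N. Schörghofer, Physica D **100**, 165 (1997); chao-dyn/9603011.

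[8] A. Cheskidov and S. Friedlander, Physica D **238**, 783 (2009); arXiv:0810.3718.

[9] A. A. Mailybaev, *RG approach to the inviscid limit for shell models of turbulence*, arXiv:2408.04659.

[10] P. Constantin, B. Levant and E. S. Titi, Physica D **219**, 120 (2006); physics/0511075.

[11] T. Kim, *Finite-time blowup in the inviscid GOY and Sabra models*, arXiv:2611.32870.

[12] J. Leray and J. Schauder, Ann. Sci. École Norm. Sup. **51**, 45 (1934); J. Mawhin, Topol. Methods Nonlinear Anal. **14**, 195 (1999).
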